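# Nested Bethe vectors and projections of currents: a proof by Gaussian elimination

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oskin, Pakuliak and Silantyev proved that the two weight functions of $U_q(\widehat{\mathfrak{gl}}_N)$ obtained by projecting products of Drinfeld currents agree with each other and with the Tarasov–Varchenko trace formula. We give a short direct proof. Gaussian elimination in one $RLL$ identity shows that adding a variable to the trace formula amounts to multiplying by a current and projecting. The theorem follows by induction. The proof takes place in the Borel subalgebra, so it covers every module with a singular vector, for numerical as well as formal $q$.

## 1. Introduction

There are two constructions of off-shell Bethe vectors for $U_q(\widehat{\mathfrak{gl}}_N)$. The first is the trace formula of Tarasov and Varchenko [TV1], a closed form of the nested Bethe ansatz [KR]. The second, due to Enriquez, Khoroshkin and Pakuliak [EKP], applies a projection introduced in [ER] to a product of Drinfeld currents. The $L$-operator has two Gauss decompositions, so the second construction gives two weight functions.

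**Known results.** Khoroshkin, Pakuliak and Tarasov [KPT] conjectured that the constructions agree, and proved it for tensor products of vector representations. Khoroshkin and Pakuliak [KP] proved the conjecture for one Gauss decomposition. Oskin, Pakuliak and Silantyev treated the other. Their main theorem [OPS, Theorem 3] says that all three objects agree on the singular vector of every irreducible finite-dimensional module. It also says that, over $\mathbb C[[q-1]]$, they agree modulo the left ideal generated by the entries of $L^+$ below the diagonal.

The proofs in [KP, OPS] evaluate the projection explicitly, using composed currents, Serre relations, strings and $q$-symmetrization. The answer is compared on evaluation modules with the combinatorial formulas of [TV2]. The comparison is then extended using coproduct formulas, the classification of finite-dimensional modules, and a theorem that passes from modules to the algebra.

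Pakuliak, Ragoucy and Slavnov [PRS] later related the two explicit answers by an isomorphism sending $q$ to $q^{-1}$, so only one computation is needed. The combination of [KP], [TV2] and [PRS] is the shortest earlier route that I know. Work on the Yangian analogues, from [HLPRS] to the recent [LPR], also uses composed currents.

**What is new.** We prove the whole theorem without evaluating either side. The new step is Lemma 3, a one-term recursion for the trace formula:
$$\mathbb B_M\equiv \Pi\big(\mathbb B_{M-1}\,F_{a_M}(u_M)\big)\,k^+_{a_M}(u_M).$$
Here $\Pi$ is the natural extension of the projection to the whole algebra.

The proof uses no composed currents, Serre relations, symmetrization, coproducts or representation theory. The explicit sum formulas of [KP, OPS, TV2] are neither used nor rederived. Beyond the definitions, the inputs are the triangular decomposition and the commutation relations of the Cartan currents, both stated in §3. The conclusion is somewhat stronger than [OPS, Theorem 3]: the congruences also hold for numerical $q$, and the module need not be irreducible or finite-dimensional.

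## 2. Definitions and statement

The ground ring is either $\mathbb C$, with $q$ neither zero nor a root of unity, or $\mathbb C[[q-1]]$. Congruences and inclusions involving series are meant coefficientwise.

### The algebra

Let
$$R(u,v)=\sum_{i,j=1}^N\big(b_{ij}\,e_{ii}\otimes e_{jj}+c_{ij}\,e_{ij}\otimes e_{ji}\big),$$
where $b_{ii}=qu-q^{-1}v$, $c_{ii}=0$, and for $i<j$
$$b_{ij}=b_{ji}=u-v,\qquad c_{ij}=(q-q^{-1})u,\qquad c_{ji}=(q-q^{-1})v .$$
This is the $R$-matrix of [OPS] multiplied by $qu-q^{-1}v$. It satisfies the Yang–Baxter equation, and it preserves the multiset of indices of a basis tensor.

The algebra $U=U_q(\widehat{\mathfrak{gl}}_N)$ is generated by the modes of two $N\times N$ matrices $L^\pm(u)=\sum_{n\ge0}L^\pm[\pm n]u^{\mp n}$. The matrix $L^+[0]$ is upper triangular, $L^-[0]$ is lower triangular, their diagonals are mutually inverse, and
$$R_{12}(u,v)\,L^\mu_1(u)L^\nu_2(v)=L^\nu_2(v)L^\mu_1(u)\,R_{12}(u,v),\qquad \mu,\nu\in\{+,-\}.\tag{1}$$
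The case $(-,+)$ is usually omitted. It follows from the case $(+,-)$ because $R_{12}(u,v)R_{21}(v,u)=(qu-q^{-1}v)(qv-q^{-1}u)$.

Let $H$ be the subalgebra generated by all $L^\pm_{ii}[0]$. Let $U^\pm$ be the subalgebra generated by $H$ and the modes of $L^\pm$. The counit is $\varepsilon(L^\pm_{ij}(u))=\delta_{ij}$.

As in [OPS], let $J_a$ be the left ideal of $U^+$ generated by the modes of $L^+_{ij}(u)$ with $j<i\le a$, and put $J=J_N$. Every singular vector is annihilated by $J$.

### The trace formula

Fix colours $1\le a_1\le\dots\le a_M\le N-1$ and variables $u_1,\dots,u_M$. In [OPS] these variables are $t^1_1,\dots,t^1_{n_1},t^2_1,\dots$, with the colour as superscript. Write $L_i=L^+_i(u_i)$ and $R_{ji}=R_{ji}(u_j,u_i)$, where the subscripts label tensor factors. Put $\mathbb R_0=T_0=B_0=1$ and
$$\mathbb R_M=(R_{M,M-1}\cdots R_{M1})\,\mathbb R_{M-1},\qquad T_M=L_1\cdots L_M\,\mathbb R_M,$$
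$$B_M=\langle a_1,\dots,a_M|\,T_M\,|a_1+1,\dots,a_M+1\rangle .$$
We abbreviate the last expression to $\langle\mathbf a|T_M|\mathbf a+1\rangle$. In our normalization of $R$, the trace formula is
$$\mathbb B_M=\frac{B_M}{\prod_{i<j}d_{ij}},\qquad
d_{ij}=\begin{cases}qu_j-q^{-1}u_i,&a_i=a_j,\\ u_j-u_i,&a_i<a_j.\end{cases}$$

### The weight functions

The two Gauss decompositions are
$$L^\pm_{rs}=\sum_{m\le\min(r,s)}F^\pm_{sm}\,k^\pm_m\,E^\pm_{mr}
=\sum_{m\ge\max(r,s)}\hat F^\pm_{mr}\,\hat k^\pm_m\,\hat E^\pm_{sm}.\tag{2}$$
All factors lie in $U^\pm[[u^{\mp1}]]$. The series $k_m^\pm,\hat k_m^\pm$ are invertible, and $F,E,\hat F,\hat E$ with two equal indices are $1$. The currents are
$$F_a=F^+_{a+1,a}-F^-_{a+1,a},\qquad \hat F_a=\hat F^+_{a+1,a}-\hat F^-_{a+1,a}.$$

Let $U_F$ be generated by the modes of all $F_a$ and $k_j^+$. Let $U_F'$ be generated by the same modes except the $k_j^+[0]$. The projection $P$ on $U_F$ is defined [EKP, KPT, OPS] by
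$$P(f_-f_+)=\varepsilon(f_-)f_+,\qquad f_-\in U'_F\cap U^-,\quad f_+\in U_F\cap U^+ .$$
The projection $\hat P$ is defined in the same way from $\hat F_a$ and $\hat k^+_j$. Set
$$W_M=P\big(F_{a_1}(u_1)\cdots F_{a_M}(u_M)\big),\qquad K_M=\prod_{i=1}^M k^+_{a_i}(u_i),$$
$$\hat W_M=\hat P\big(\hat F_{a_M}(u_M)\cdots \hat F_{a_1}(u_1)\big),\qquad \hat K_M=\prod_{i=1}^M \hat k^+_{a_i+1}(u_i),$$
$$\beta_M=\prod_{i<j,\ a_i=a_j}\frac{qu_j-q^{-1}u_i}{u_j-u_i}.$$

**Theorem.** *With rational functions expanded in the indicated domains,*
$$\beta_MW_MK_M\equiv\mathbb B_M \pmod J,\qquad |u_1|\gg\dots\gg|u_M|,\tag{3}$$
$$\beta_M\hat W_M\hat K_M\equiv\mathbb B_M \pmod J,\qquad |u_1|\ll\dots\ll|u_M|.\tag{4}$$
*Consequently $W_MK_M\equiv\hat W_M\hat K_M \pmod J$, and for every singular vector $v$ in every $U$-module,*
$$\beta_MW_MK_M\,v=\mathbb B_M\,v=\beta_M\hat W_M\hat K_M\,v.$$

As in [OPS, §4], series belonging to opposite domains are compared by analytic continuation: they are expansions of one and the same fraction. The consequences follow from (3) and (4) by dividing by $\beta_M$ and by applying both sides to $v$, respectively.

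The last display gives parts (i) and (ii) of [OPS, Theorem 3]. Congruence (3) gives part (iii), and $W_MK_M\equiv\hat W_M\hat K_M$ gives part (iv).

## 3. Standard facts and the projection

We use two standard facts.

**(A) Triangular decomposition.** Multiplication $U^-\otimes_HU^+\to U$ is bijective. This is the description of $U$ as a quantum double with its two Cartan subalgebras identified; see [FRT] and [Z, §3.1].

**(B) Relations of the Cartan currents** [DF]. The series $k_j^+$ commute with one another, $k^+_b(v)$ commutes with $F_a(u)$ for $b<a$, and
$$(u-v)\,k_a^+(v)F_a(u)=(qu-q^{-1}v)\,F_a(u)k_a^+(v).$$

### Extending the projection

Give $L^\pm_{ij}[n]$ the bidegree $(n,j-i)$. The defining relations are homogeneous. The generators of $U^-$ outside $H$ have lexicographically negative bidegree. Hence $U^-=H\oplus\mathfrak n$, where $\mathfrak n$, the sum of the components of nonzero bidegree, is an ideal of $U^-$. By (A), $\mathfrak nU=\mathfrak nU^+$ and
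$$U=U^+\oplus\mathfrak nU.\tag{5}$$
Let $\Pi:U\to U^+$ be the projection along the right ideal $\mathfrak nU$. Then
$$\Pi(xy)=\Pi(\Pi(x)y)\quad(y\in U),\qquad \Pi(xy)=\Pi(x)y\quad(y\in U^+).\tag{6}$$

*Both $P$ and $\hat P$ are restrictions of $\Pi$.* Indeed, the generators of $U'_F$ have bidegrees $(n,1)$ or $(m,0)$ with $m>0$. So the component of bidegree $(0,0)$ of any $f_-\in U'_F\cap U^-$ is a scalar. Since $\varepsilon(\mathfrak n)=0$, we get $f_--\varepsilon(f_-)\in\mathfrak n$, and therefore $\Pi(f_-f_+)=\varepsilon(f_-)f_+$. The same argument applies to $\hat P$. From now on we use only $\Pi$.

### Formal $q$

Statements (5) and (B) pass from numerical to formal $q$ as follows. Over $\mathbb C[q^{\pm1}]$ the algebra $U$ is a free module [GM, §2], so an element vanishing at all non-roots of unity is zero. This gives (B) and $U^+\cap\mathfrak nU=0$ over that ring. Also $U=U^-U^+$, since (1) can be solved for $L_1^+(u)L_2^-(v)$. Thus (5) and (B) hold over $\mathbb C[q^{\pm1}]$, and hence after any extension of scalars.

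### Series

Expansion in $|u_1|\gg\dots\gg|u_M|$ means working in the ring
$$\mathcal A_M=U^+((u_M^{-1}))\cdots((u_1^{-1})),$$
in which $u_j-u_i$ and $qu_j-q^{-1}u_i$ are invertible for $i<j$.

The map $\Pi$ preserves bidegrees, and the first degree is nonnegative on $U^+$. Hence $\Pi(yF_a(u))\in U^+((u^{-1}))$ for $y\in U^+$. Applied coefficientwise, $y\mapsto\Pi(yF_a(u_M))$ therefore maps $\mathcal A_{M-1}$ to $\mathcal A_M$, and it commutes with multiplication by scalar series. In particular, (6) gives
$$W_0=1,\qquad W_M=\Pi\big(W_{M-1}F_{a_M}(u_M)\big)\in\mathcal A_M.\tag{7}$$

## 4. Three lemmas

Throughout this section $1\le a\le N-1$.

**Lemma 1 (Gaussian elimination).** *Fix a sign, and let $Y_1,\dots,Y_{a+1}\in U((u^{\mp1}))$.*

*(a) Let $I$ be a right ideal of $U$. If $\sum_sY_sL^\pm_{rs}(u)\in I$ for $r=1,\dots,a$, then*
$$Y_a+Y_{a+1}F^\pm_{a+1,a}(u)\in I.$$

*(b) If all $Y_s\in U^+((u^{-1}))$, then*
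$$\sum_sY_sL^+_{as}(u)\equiv\big(Y_a+Y_{a+1}F^+_{a+1,a}(u)\big)k^+_a(u)\pmod{J_a}.$$

*Proof.* Put $Z_m=\sum_{s=m}^{a+1}Y_sF^\pm_{sm}$, so that $Z_a=Y_a+Y_{a+1}F^\pm_{a+1,a}$. By (2), for $r\le a$,
$$\sum_sY_sL^\pm_{rs}=Z_rk_r^\pm+\sum_{m<r}Z_mk^\pm_mE^\pm_{mr}.$$
In (a), induction on $r$ gives $Z_1,\dots,Z_a\in I$.

For (b), it suffices to know that $E^+_{ma}\in J_a$ for $m<a$. This follows by induction on $m$ from $L^+_{am}=k^+_mE^+_{ma}+\sum_{p<m}F^+_{mp}k^+_pE^+_{pa}$. ∎

When the $Y_s$ depend on further variables, we apply the lemma to each coefficient in those variables.

The next lemma consists of familiar commutation properties of Gauss coordinates; compare [OPS, Lemma 5.1] for its first assertion. We derive it directly from (1).

**Lemma 2.** *If $y\in J_a$, then $y\,k_a^+(u)\in J_a$ and $\Pi(yF_a(u))\in J_a$.*

*Proof.* Fix $j<i\le a$. The entry $\langle r,i|\cdot|s,j\rangle$ of (1) reads
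$$b_{ri}L^\pm_{rs}(u)L^+_{ij}(v)+c_{ri}L^\pm_{is}(u)L^+_{rj}(v)
=b_{sj}L^+_{ij}(v)L^\pm_{rs}(u)+c_{js}L^+_{is}(v)L^\pm_{rj}(u).\tag{8}$$
We shall twice cancel a factor $u-v$. This is allowed, also modulo $J_a$, because multiplication by $u-v$ is injective on power series in $v^{-1}$.

Take the sign $+$ and $r=s=a$. Three terms of (8) end in $L^+_{ij}$ or $L^+_{aj}$, so they lie in $J_a$. The remaining term is $(u-v)L^+_{ij}(v)L^+_{aa}(u)$. Hence $J_aL^+_{aa}(u)\subset J_a$. Lemma 1(b) gives $yL^+_{aa}(u)\equiv yk^+_a(u)\pmod{J_a}$, which proves the first assertion.

Now take either sign. Let $(\xi_1,\dots,\xi_{a+1})$ be the last row of the inverse of the lower unitriangular matrix $(F^\pm_{sm}(u))_{s,m\le a+1}$. Then
$$\xi_{a+1}=1,\qquad \xi_a=-F^\pm_{a+1,a}(u),\qquad \sum_s\xi_sL^\pm_{rs}(u)=0\quad(r\le a).$$
Multiply (8) on the left by $\xi_s$ and sum over $s\le a+1$. For $r\le a$ the left side vanishes. The right side has the form $\sum_sY_sL^\pm_{rs}(u)$, where the $Y_s$ do not depend on $r$ and
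$$Y_s=(u-v)\,\xi_s\,L^+_{ij}(v)\qquad(s\ne j).$$
Since $j<a$, Lemma 1(a) with $I=0$ gives $(u-v)\,[L^+_{ij}(v),F^\pm_{a+1,a}(u)]=0$. So $L^+_{ij}(v)$ commutes with $F_a(u)$. For $x\in U^+$, (6) now gives
$$\Pi\big(xL^+_{ij}(v)F_a(u)\big)=\Pi\big(xF_a(u)\big)L^+_{ij}(v)\in J_a,$$
which proves the second assertion. ∎

The main step is to replace the last $L^+$ in the trace formula by $L^-$. The result is killed by $\Pi$, and eliminating with these equations produces the current.

**Lemma 3 (adding a variable).** *Let $M\ge1$, $a=a_M$ and $u=u_M$. Then, in $\mathcal A_M$,*
$$\mathbb B_M\equiv\Pi\big(\mathbb B_{M-1}F_a(u)\big)\,k_a^+(u)\pmod{J_a}.$$

*Proof.* Put $S=R_{M,M-1}\cdots R_{M1}$ and $S'=R_{M1}\cdots R_{M,M-1}$. The Yang–Baxter equation gives $S\,\mathbb R_{M-1}=\mathbb R_{M-1}S'$. Relation (1) gives
$$L_1\cdots L_{M-1}L_M^\pm(u)\,S=S\,L_M^\pm(u)L_1\cdots L_{M-1}.$$
Multiplying on the right by $\mathbb R_{M-1}$, we obtain
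$$T_{M-1}\,L^\pm_M(u)\,S'=S\,L^\pm_M(u)\,T_{M-1}.\tag{9}$$
For the sign $+$, both sides equal $T_M$.

Define
$$Y_s=\langle a_1,\dots,a_{M-1},s|\,T_{M-1}S'\,|\mathbf a+1\rangle .$$
These series have coefficients in $U^+$ and are polynomial in $u$. They vanish for $s>a+1$, since $S'$ only permutes indices. For both signs,
$$\langle a_1,\dots,a_{M-1},r|\,T_{M-1}L_M^\pm(u)S'\,|\mathbf a+1\rangle=\sum_{s\le a+1}Y_sL^\pm_{rs}(u).\tag{10}$$

*The sign $-$.* Let $r\le a$, and compute (10) from the right side of (9). The covector $\langle a_1,\dots,a_{M-1},r|S$ involves only indices $\le a$. So every term begins with an entry $L^-_{p,a+1}(u)$ with $p\le a$, and all modes of such an entry lie in $\mathfrak n$. Lemma 1(a) with $I=\mathfrak nU$ gives
$$Y_a=-\Pi\big(Y_{a+1}F^-_{a+1,a}(u)\big).$$

*The sign $+$.* For $r=a$, expression (10) is $B_M$. By Lemma 1(b) and the last formula,
$$B_M\equiv\big(Y_a+Y_{a+1}F^+_{a+1,a}(u)\big)k_a^+(u)=\Pi\big(Y_{a+1}F_a(u)\big)k^+_a(u)\pmod{J_a}.\tag{11}$$

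*The coefficient $Y_{a+1}$.* We need the part of $S'|\mathbf a+1\rangle$ whose last index is $a+1$. The factors $R_{Mi}$ with $a_i=a$ act first. They meet two equal indices and multiply by $qu-q^{-1}u_i=d_{iM}$.

Each later factor either multiplies by $u-u_i=d_{iM}$ or exchanges two indices. After an exchange, $a+1$ cannot return to the last position, because all positions still to be visited carry indices $\le a$. Therefore
$$Y_{a+1}=B_{M-1}\prod_{i<M}d_{iM}.$$
Substitute this in (11) and divide by $\prod_{i<j\le M}d_{ij}$. ∎

## 5. Proof of the theorem

### The first weight function

We prove (3) modulo the smaller ideal $J_{a_M}$, by induction on $M$. For $M=0$ both sides equal $1$.

Let $a=a_M$ and $u=u_M$. Since the colours are nondecreasing, the induction hypothesis gives $\mathbb B_{M-1}\equiv\beta_{M-1}W_{M-1}K_{M-1}\pmod{J_a}$. By Lemmas 3 and 2,
$$\mathbb B_M\equiv\beta_{M-1}\,\Pi\big(W_{M-1}K_{M-1}F_a(u)\big)\,k^+_a(u)\pmod{J_a}.\tag{12}$$
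By (B), with both products taken over the $i<M$ for which $a_i=a$,
$$\prod_i(u-u_i)\;K_{M-1}F_a(u)=\prod_i(qu-q^{-1}u_i)\;F_a(u)K_{M-1}.$$
Multiply on the left by $W_{M-1}$, apply $\Pi$, and then divide by $\prod_i(u-u_i)$ in $\mathcal A_M$. By (6) and (7),
$$\Pi\big(W_{M-1}K_{M-1}F_a(u)\big)=\frac{\beta_M}{\beta_{M-1}}\,W_MK_{M-1}.$$
So the right side of (12) is $\beta_MW_MK_M$. This proves (3).

### The second weight function

We deduce (4) from (3) using the isomorphism of [PRS]. A tilde marks objects defined with $q^{-1}$ in place of $q$. Put $i'=N+1-i$, and let $\tau$ be the transposition $(X^\tau)_{ij}=X_{j'i'}$, applied in every tensor factor. The entries of $R$ show that
$$R^\tau=R,\qquad \tilde R_{12}(u,v)=-R_{21}(v,u).\tag{13}$$
Applying $\tau$ to (1) therefore shows that $\tilde L^\pm(u)\mapsto L^\pm(u)^\tau$ defines an isomorphism $\varphi:\tilde U\to U$. It respects $U^\pm$, $J$ and the bigrading, so it commutes with $\Pi$. By uniqueness of the decompositions (2),
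$$\varphi(\tilde F_{N-a})=\hat F_a,\qquad \varphi(\tilde k^+_{N-a})=\hat k^+_{a+1}.$$

Apply (3) in $\tilde U$ to the colours $N-a_M\le\dots\le N-a_1$ and the variables $u_M,\dots,u_1$. Reversing the variables and inverting $q$ leaves $\beta_M$ unchanged. So $\varphi$ takes the left side to $\beta_M\hat W_M\hat K_M$, expanded as in (4).

For the right side, keep the label $i$ on the tensor factor carrying $u_i$, and put $\sigma=(-1)^{M(M-1)/2}$. The product of $R$-matrices is
$$\tilde{\mathbb R}=(\tilde R_{12}\cdots\tilde R_{1M})(\tilde R_{23}\cdots\tilde R_{2M})\cdots\tilde R_{M-1,M}.$$
By (13),
$$\tilde{\mathbb R}^\tau=\sigma\,R_{M,M-1}\cdots(R_{M2}\cdots R_{32})(R_{M1}\cdots R_{21})=\sigma\,\mathbb R_M,$$
where the last step only interchanges factors with disjoint labels. Iterating $T_M=SL_MT_{M-1}$ from (9) gives $T_M=\mathbb R_ML_M\cdots L_1$. Hence
$$\varphi\big(\tilde L_M\cdots\tilde L_1\tilde{\mathbb R}\big)=\big(\tilde{\mathbb R}^\tau L_M\cdots L_1\big)^\tau=\sigma\,T_M^\tau .$$
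The entry of $T_M^\tau$ with row indices $N-a_i$ and column indices $N-a_i+1$ is $\langle\mathbf a|T_M|\mathbf a+1\rangle=B_M$. Each denominator $d_{ij}$ also changes sign, so the two factors $\sigma$ cancel. Thus $\varphi$ takes the right side to $\mathbb B_M$. This proves (4), and with it the theorem. ∎

**Example.** Take $N=3$ and colours $(1,2)$. In Lemma 3,
$$Y_1=0,\qquad Y_2=(q-q^{-1})u_2L^+_{13}(u_1),\qquad Y_3=(u_2-u_1)L^+_{12}(u_1).$$
The theorem reads
$$P\big(F_1(u_1)F_2(u_2)\big)k^+_1(u_1)k^+_2(u_2)\equiv L^+_{12}(u_1)L^+_{23}(u_2)+\frac{(q-q^{-1})u_2}{u_2-u_1}L^+_{13}(u_1)L^+_{22}(u_2)\pmod J,$$
in agreement with the explicit formula in [OPS, §5].

## References

[DF] J. Ding, I. Frenkel, *Isomorphism of two realizations of quantum affine algebra $U_q(\widehat{\mathfrak{gl}(n)})$*, Comm. Math. Phys. 156 (1993), 277–300.

[EKP] B. Enriquez, S. Khoroshkin, S. Pakuliak, *Weight functions and Drinfeld currents*, Comm. Math. Phys. 276 (2007); arXiv:math/0610398.

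[ER] B. Enriquez, V. Rubtsov, *Quasi-Hopf algebras associated with $\mathfrak{sl}_2$ and complex curves*, Israel J. Math. 112 (1999), 61–108.

[FRT] L. Faddeev, N. Reshetikhin, L. Takhtajan, *Quantization of Lie groups and Lie algebras*, Leningrad Math. J. 1 (1990), 193–225.

[GM] L. Gow, A. Molev, *Representations of twisted $q$-Yangians*, Selecta Math. 16 (2010); arXiv:0909.4905.

[HLPRS] A. Hutsalyuk, A. Liashyk, S. Pakuliak, E. Ragoucy, N. Slavnov, *Current presentation for the double super-Yangian $DY(\mathfrak{gl}(m|n))$ and Bethe vectors*, arXiv:1611.09620.

[KP] S. Khoroshkin, S. Pakuliak, *A computation of an universal weight function for the quantum affine algebra $U_q(\widehat{\mathfrak{gl}}_N)$*, J. Math. Kyoto Univ. 48 (2008); arXiv:0711.2819.

[KPT] S. Khoroshkin, S. Pakuliak, V. Tarasov, *Off-shell Bethe vectors and Drinfeld currents*, J. Geom. Phys. 57 (2007); arXiv:math/0610517.

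[KR] P. Kulish, N. Reshetikhin, *Diagonalisation of $GL(N)$ invariant transfer matrices and quantum $N$-wave system (Lee model)*, J. Phys. A 16 (1983), L591–L596.

[LPR] A. Liashyk, S. Pakuliak, E. Ragoucy, *Yangian doubles and off-shell Bethe vectors*, arXiv:2607.00594.

[OPS] A. Oskin, S. Pakuliak, A. Silantyev, *On the universal weight function for the quantum affine algebra $U_q(\widehat{\mathfrak{gl}}_N)$*, arXiv:0711.2821.

[PRS] S. Pakuliak, E. Ragoucy, N. Slavnov, *Bethe vectors of quantum integrable models based on $U_q(\widehat{\mathfrak{gl}}_N)$*, J. Phys. A 47 (2014), 105202; arXiv:1310.3253.

[TV1] V. Tarasov, A. Varchenko, *Jackson integral representations for solutions to the quantized Knizhnik–Zamolodchikov equation*, St. Petersburg Math. J. 6 (1995), 275–313.

[TV2] V. Tarasov, A. Varchenko, *Combinatorial formulae for nested Bethe vectors*, SIGMA 9 (2013), 048.

[Z] H. Zhang, *RTT realization of quantum affine superalgebras and tensor products*, Int. Math. Res. Not. (2016); arXiv:1407.7001.
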